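# Classification of compact group actions on inductive limits of one-dimensional NCCW complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella and Santiago used the equivariant Cuntz semigroup to classify locally representable actions of finite abelian groups on inductive limits of one-dimensional NCCW complexes with trivial $K_1$. We extend their theorem to all compact groups. Using Cuntz semigroups with finite-dimensional coefficients, we also remove local representability: the actions on the building blocks need only have vanishing equivariant $K_1$-groups. This condition is automatic for interval and tree algebras, and for finite groups we show that it is necessary. The underlying existence and uniqueness theorem holds for compact quantum groups.

## 1. Introduction

### Known results

Let $\mathbf R$ be the class of unital C\*-algebras that are sequential inductive limits of one-dimensional noncommutative CW (NCCW) complexes with trivial $K_1$. Robert [Ro] proved that the Cuntz semigroup classifies homomorphisms from these algebras into algebras of stable rank one.

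An action is *locally representable in* $\mathbf R$ if there is an increasing sequence of invariant subalgebras in $\mathbf R$, with dense union, on each of which the action is implemented by a unitary representation. Gardella and Santiago [GS, Theorem 8.4] classified such actions of **finite abelian** groups by the equivariant Cuntz semigroup $\mathrm{Cu}^G$. Their proof uses the Rokhlin property of the dual action. Tornetta [To] recovered this result in a bivariant framework.

More is known when the building blocks are **finite-dimensional**.

- Handelman and Rossmann [HR] treated locally representable actions of compact groups.
- Wang [Wa] treated compact group actions that fix each matrix summand of the building blocks.
- Chen, Hernández Palomares and Jones [CHJ] treated all inductive limit actions of finite groups, and of fusion categories. The case of $\mathbb Z_2$ is due to Elliott and Su [ES].

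Other results assume real rank zero [BEEK, Su] or the Rokhlin property [GS2, GPS]. We assume neither.

### New results

Let $G$ be a compact group and $B$ a unital $G$-algebra. For each finite-dimensional $G$-algebra $D$, put
$$\mathrm{Cu}_D(B)=\mathrm{Cu}^G(D^{\rm op}\otimes B).$$
Finite-dimensional equivariant $D'$–$D$ bimodules induce maps $\mathrm{Cu}_D(B)\to \mathrm{Cu}_{D'}(B)$, as explained in Section 2. We write $\underline{\mathrm{Cu}}(B)$ for this system of semigroups and maps. It has the distinguished element $[1_B]\in\mathrm{Cu}_{\mathbb C}(B)=\mathrm{Cu}^G(B)$. We say that $B$ has *$G$-stable rank one* if every $(D\otimes B)\rtimes G$ has stable rank one.

**Theorem A.** *Let $G$ be a compact group. Let $A=\varinjlim A_n$, with unital equivariant connecting maps, where each $A_n$ is a unital one-dimensional NCCW complex carrying an action such that*
$$K_1(A_n)=0,\qquad K_1^G(D\otimes A_n)=0\ \text{ for all finite-dimensional $G$-algebras }D.\tag{$*$}$$
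*Then $A$ has $G$-stable rank one, and the following hold.*

1. *Let $B$ be a unital $G$-algebra of $G$-stable rank one. Every morphism $\rho\colon\underline{\mathrm{Cu}}(A)\to\underline{\mathrm{Cu}}(B)$ with $\rho[1_A]\le[1_B]$ is induced by an equivariant homomorphism $A\to B$. It is unique up to approximate unitary equivalence by invariant unitaries.*
2. *Two such inductive limit actions are conjugate if and only if their invariants $(\underline{\mathrm{Cu}},[1])$ are isomorphic. They are equivariantly Morita equivalent if and only if their invariants $\underline{\mathrm{Cu}}$ are isomorphic.*

*Condition $(*)$ holds for **every** action on a finite direct sum of matrix algebras over points, intervals or finite trees.*

In particular, Theorem A classifies all inductive limit actions of compact groups on unital AI algebras. The actions may permute summands, reverse intervals, and act projectively on the fibres. For nonunital algebras and for cocycle conjugacy, see Remark 6.2.

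The coefficients are needed. Wang [Wa] exhibits two nonconjugate actions of $\mathbb Z_3^2$ on $M_3$, both with fixed point algebra $\mathbb C$ and crossed product $M_9$. These have the same pointed semimodule $\mathrm{Cu}^G$. For locally representable actions, however, the original invariant suffices.

**Theorem B.** *Let a compact group $G$ act on a unital algebra $A$, locally representably in $\mathbf R$. Let $B$ be any unital $G$-algebra such that $B\rtimes G$ has stable rank one. Then every $\mathrm{Cu}(G)$-linear Cu-morphism $\rho\colon \mathrm{Cu}^G(A)\to\mathrm{Cu}^G(B)$ with $\rho[1_A]\le[1_B]$ is induced by an equivariant homomorphism, unique up to approximate unitary equivalence by invariant unitaries. The pointed semimodule $(\mathrm{Cu}^G(A),[1_A])$ is a complete conjugacy invariant for these actions.*

For finite groups, $(*)$ describes exactly the building blocks for which Theorem A(1) holds.

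**Theorem C.** *Let a finite group $G$ act on a unital one-dimensional NCCW complex $A$ so that $(*)$ fails. Then there are two unital equivariant homomorphisms from $A$ to an algebra of $G$-stable rank one that agree on $\underline{\mathrm{Cu}}$ but are not approximately unitarily equivalent by invariant unitaries.*

Theorems A and B are deduced from Theorem 5.1, which holds for every compact quantum group.

Our invariant is a Cuntz semigroup counterpart of the K-theoretic invariants in [Wa, CHJ]. Like Robert, we reduce the problem to the Ciuperca–Elliott classification of positive elements. His reduction is an algorithm on integer multiplicity matrices, and in the equivariant setting these matrices become bimodules. We replace the algorithm by the explicit construction of Section 4.

## 2. Correspondences and the invariant

In Sections 2–5, $G$ is a compact quantum group; the reader may take it to be a compact group. We use only basic facts about actions and equivariant Hilbert modules [BS, DC]: Haar averaging, interior tensor products, and density of the vectors lying in finite-dimensional subrepresentations. All $G$-algebras are unital. The letters $D,E,F$ denote finite-dimensional $G$-algebras.

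Let $\mathcal C(A,B)$ be the C\*-category of *correspondences*. An object is a finitely generated equivariant Hilbert $B$-module $X$ with a unital equivariant homomorphism $A\to\mathcal L(X)$. Morphisms are equivariant bimodule maps, and $\mathrm{Hom}$ and $\mathrm{End}$ refer to these.

We write $XY$ for the interior tensor product, and $\phi^*Y$ for restriction of the left action along $\phi$. An equivariant homomorphism $\phi\colon A\to B$ defines the correspondence $\phi(1)B$.

For $H\in\mathcal C(D,\mathbb C)$, put $B_H=\mathrm{End}(H\otimes B)\subseteq\mathcal L(H)\otimes B$.

**Lemma 2.1.**

1. Every $X\in\mathcal C(D,B)$ is a direct summand of some $H\otimes B$.
2. There is a contractive projection of $\mathcal L(H)\otimes B$ onto $B_H$, natural in $B$.

*Proof.* (1) Averaging a faithful state on $D$ gives a faithful invariant state. Its GNS space $L^2(D)$ belongs to $\mathcal C(D,\mathbb C)$. By perturbing a finite generating set, we see that the $B$-module $X$ is generated by a finite-dimensional subrepresentation $V$. Give $V$ an invariant inner product. Multiplication $L^2(D)\otimes V\otimes B\to X$ is a surjective morphism, and polar decomposition gives the claim.

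(2) Let $m\colon L^2(D)\otimes H\to H$ be multiplication, and put $v=m^*(mm^*)^{-1/2}$. If $T\in\mathcal L(H)\otimes B$ is invariant, then $v^*(1\otimes T)v\in B_H$. If $T\in B_H$, then $m(1\otimes T)=Tm$, and likewise for $T^*$, so $v^*(1\otimes T)v=T$. Precompose this map with Haar averaging. ∎

### The invariant

Choose representatives of the objects of $\mathcal C(D,B)$, each repeated infinitely often. Let $R$ be the C\*-inductive limit of the endomorphism algebras of their finite direct sums. Define
$$\mathrm{Cu}_D(B)=\mathrm{Cu}(R),\qquad K_i(D,B)=K_i(R).$$

Each $\mathrm{End}(X)$ is a corner of $R$. So $\mathrm{Cu}(\mathrm{End}\,X)$ is order isomorphic to the ideal of $\mathrm{Cu}_D(B)$ generated by $[X]:=[1_X]$. Every element of $\mathrm{Cu}_D(B)$ is the supremum of an increasing sequence of classes $[a]$, with each $a$ in some $(B_H)_+$.

By continuity of $\mathrm{Cu}$ [APT], correspondences $M\in\mathcal C(D',D)$ and $X\in\mathcal C(A,B)$ induce Cu-morphisms
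$$M\cdot\colon\mathrm{Cu}_D(B)\to\mathrm{Cu}_{D'}(B),\quad [a]\mapsto[1_M\otimes a],$$
$$X_*\colon\mathrm{Cu}_D(A)\to\mathrm{Cu}_D(B),\quad [a]\mapsto[a\otimes1_X].$$
They induce maps on K-groups in the same way.

Fix a class $\mathcal D$ of finite-dimensional $G$-algebras containing $\mathbb C$. In Theorems A and C it is the class of all of them. Put $\underline{\mathrm{Cu}}(B)=(\mathrm{Cu}_D(B))_{D\in\mathcal D}$. A *morphism* $\underline{\mathrm{Cu}}(A)\to\underline{\mathrm{Cu}}(B)$ is a family of Cu-morphisms commuting with the maps $M\cdot$ for $D,D'\in\mathcal D$. Each $X_*$ is a morphism, and
$$(X\oplus Y)_*=X_*+Y_*,\qquad (XY)_*=Y_*X_*.$$

We say that $B$ has *$\mathcal D$-stable rank one* if $\mathrm{End}(X)$ has stable rank one for all $D\in\mathcal D$ and $X\in\mathcal C(D,B)$. By Lemma 2.1, it suffices to check the algebras $B_H$.

If $G$ is a group, we may form $L^2(D)$ from an invariant trace. Then
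$$B_{L^2(D)\otimes V}=(\mathcal L(V)\otimes D^{\rm op}\otimes B)^G.$$
Passing to the limit over $V$ gives
$$\mathrm{Cu}_D(B)=\mathrm{Cu}^G(D^{\rm op}\otimes B),\qquad K_i(D,B)=K_i^G(D^{\rm op}\otimes B).$$
Since $C\rtimes G\cong(\mathcal K(L^2G)\otimes C)^G$ for every $G$-algebra $C$, the algebras $B_{L^2(D)\otimes V}$ all have stable rank one exactly when $(D^{\rm op}\otimes B)\rtimes G$ does. So the definitions agree with those of the introduction.

### Approximate equivalence

Let $A$ be separable and $X,Y\in\mathcal C(A,B)$. Write $X\approx Y$ if there are equivariant $B$-linear unitaries $u_n\colon X\to Y$ with $\|u_na-au_n\|\to0$ for all $a\in A$.

**Lemma 2.2.**

1. Let $\phi\colon A\to\mathcal L(X)$ and $\psi\colon A\to\mathcal L(Y)$ be equivariant homomorphisms, not necessarily unital. If $u_n\phi(a)u_n^*\to\psi(a)$ for all $a$, where the $u_n$ are equivariant unitaries, then $\phi(1)X\approx\psi(1)Y$.
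2. If $X\approx Y$, then $WX\approx WY$ for every $W\in\mathcal C(A',A)$. Moreover $X_*=Y_*$, both on $\underline{\mathrm{Cu}}$ and on K-groups.

*Proof.* For (1), take the polar parts of $\psi(1)u_n\phi(1)$.

For (2), write the right module $W$ as a summand of $V\otimes A$, and apply (1) to the unitaries $1_V\otimes u_n$. Finally, the unitary morphisms $1_H\otimes u_n$ asymptotically conjugate $a\otimes1_X$ to $a\otimes1_Y$ for every $a\in A_H$. ∎

### Stable rank one

Suppose that $B$ has $\mathcal D$-stable rank one and $D\in\mathcal D$. The following hold in $\mathcal C(D,B)$. The first three are known theorems, applied to endomorphism algebras.

**(S1)** If $a\in\mathrm{End}(X)_+$ and $[a]\le[Y]$, then $a=x^*x$ for some $x\in\mathrm{Hom}(X,Y)$. Every compact element of $\mathrm{Cu}_D(B)$ has the form $[X]$, and $[X]=[Y]$ implies $X\cong Y$. See [CEI], [BC] and [CES, Proposition 1].

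**(S2)** If $s+k=s'+k$ and $k$ is compact, then $s=s'$ [RW, Section 4].

**(S3)** Every Cu-morphism $\mathrm{Cu}(C[0,1])\to\mathrm{Cu}_D(B)$ sending $[1]$ to $[X]$ is induced by a unital homomorphism $C[0,1]\to\mathrm{End}(X)$. It is unique up to approximate unitary equivalence [CE, CES].

**(S4)** If $y_n,y\in\mathrm{Hom}(X,Y)$ and $y_n^*y_n\to y^*y$, then $u_ny_n\to y$ for some unitaries $u_n\in\mathrm{End}(Y)$.

To prove (S4), put $b_n=yy_n^*$. Then $b_n^*b_n-(y_ny_n^*)^2\to0$, so $|b_n|-y_ny_n^*\to0$. By stable rank one, there are unitaries $u_n$ with $b_n-u_n|b_n|\to0$. Thus $d_n=y-u_ny_n$ satisfies $d_ny_n^*\to0$. Since $d_n^*d_n\le2(y^*y+y_n^*y_n)$, we get
$$\|d_n\|^4\le4\|d_ny_n^*\|^2+2\|d_n\|^2\|y^*y-y_n^*y_n\|\to0.$$

## 3. Blocks

A *block* is a $G$-algebra
$$A=\{(e,f)\in E\oplus C([0,1],F): f(0)=\varphi_0(e),\ f(1)=\varphi_1(e)\},$$
where $\varphi_0,\varphi_1\colon E\to F$ are unital equivariant homomorphisms and $G$ acts trivially on $[0,1]$. We allow $F=0$.

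Let $\varepsilon\colon A\to E$ and $\pi\colon A\to C([0,1],F)$ be the coordinate maps, and put $Z_i=\varphi_i^*F\in\mathcal C(E,F)$. Define
$$\partial_D\colon K_0(D,E)\to K_0(D,F),\qquad [M]\mapsto[MZ_0]-[MZ_1].$$

The algebra $A_H$ is the ordinary one-dimensional NCCW complex defined by the two maps $E_H\to F_H$. It therefore has stable rank one. Taking the limit of the six-term sequences over $H$ gives
$$K_1(D,A)\cong\operatorname{coker}\partial_D.\tag{3.1}$$
Here a projection $p\in F_H$ corresponds to the unitary $(1,\exp(2\pi\mathrm i tp))$.

**Lemma 3.1.** The following are equivalent.

(a) $K_1(D,A)=0$ for all finite-dimensional $D$.

(b) $K_1(F,A)=0$.

(c) There are $M_0,M_1\in\mathcal C(F,E)$ with $M_iZ_{1-i}\cong F\oplus M_iZ_i$ for $i=0,1$.

*Proof.* Clearly (a) implies (b).

Assume (b). Each $M\in\mathcal C(F,E)$ has a complement $M'$ in some $H\otimes E$. Since $(H\otimes E)Z_i\cong H\otimes F$ for both $i$, we have $\partial_F[M']=-\partial_F[M]$. So every element of the image of $\partial_F$ is the image of an actual correspondence. Apply this to $\pm[F]$. The category $\mathcal C(F,F)$ has finite-dimensional morphism spaces, hence cancellation, and (c) follows.

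If (c) holds, then $\partial_D[NM_1]=[N]$ for every $N\in\mathcal C(D,F)$. This gives (a). ∎

We call such a block *$K_1$-trivial*.

We shall construct correspondences by gluing. Given $M\in\mathcal C(D,E)$, $N\in\mathcal C(D,F)$ and unitary morphisms $u_i\colon MZ_i\to N$, the space
$$\{(m,n)\in M\oplus C([0,1],N): n(i)=u_i(m\otimes1),\ i=0,1\}\tag{3.2}$$
belongs to $\mathcal C(D,A)$. All operations are coordinatewise, and the module is finitely generated projective by Milnor patching.

## 4. Presentations

Fix a block $A$, and write $t_0=t$ and $t_1=1-t$ on $[0,1]$.

**Definition.** A *presentation* over a $G$-algebra $B$ is a tuple $\mathfrak p=(P,S,h,x_0,x_1)$ consisting of

- correspondences $P\in\mathcal C(E,B)$ and $S\in\mathcal C(F,B)$,
- a positive contraction $h\in\mathrm{End}(S)$,
- morphisms $x_i\in\mathrm{Hom}(\varphi_i^*S,P)$,

such that, with $h_0=h$ and $h_1=1-h$,
$$x_i^*x_j=\delta_{ij}h_i.$$

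We associate to $\mathfrak p$ a correspondence $X(\mathfrak p)\in\mathcal C(A,B)$.

Since $h$ commutes with $F$, there is a unital equivariant representation $f\mapsto f(h)$ of $C([0,1],F)$ on $S$. Call the resulting correspondence $S_h$.

Let $x_i=v_ih_i^{1/2}$ be the polar decompositions in $\mathcal L(P\oplus S)^{**}$. Then $v_0^*v_1=0$ and $ev_i=v_i\varphi_i(e)$, and $v_i^*v_i$ commutes with every $f(h)$. The projection $q=1_P-v_0v_0^*-v_1v_1^*$ commutes with $E$. Hence
$$\Pi(e,f)=qe+v_0f(h)v_0^*+v_1f(h)v_1^*$$
defines a unital homomorphism on $A$.

The pairs $(e,f)$ with $f$ a polynomial are dense in $A$. For such a pair, write $f-f(i)=t_ig_i$ with $g_i$ a polynomial. Since $e=qe+\sum_i v_if(i)v_i^*$ on $P$, we obtain
$$\Pi(e,f)=e+x_0g_0(h)x_0^*+x_1g_1(h)x_1^*.\tag{4.1}$$
So $\Pi$ takes values in $\mathcal L(P)$ and is equivariant.

The operator $w=x_0+x_1$ is an equivariant isometry, and $\Pi(e,f)w=wf(h)$. Thus $ww^*$ commutes with $\Pi(A)$. We define
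$$X(\mathfrak p)=(1-ww^*)P,$$
with left action $\Pi$.

For $Y\in\mathcal C(B,B')$, let $\mathfrak pY=(PY,SY,h\otimes1,x_0\otimes1,x_1\otimes1)$. By (4.1),
$$X(\mathfrak pY)\cong X(\mathfrak p)Y.\tag{4.2}$$

**Proposition 4.1.** If $A$ is $K_1$-trivial, there is a presentation $\mathfrak p$ over $A$ such that $X(\mathfrak p)$ is isomorphic to the identity correspondence $A$.

*Proof.* Take $M_i$ as in Lemma 3.1(c). Put $N_i=M_iZ_i$ and choose unitary morphisms $\theta_i\colon M_iZ_{1-i}\to F\oplus N_i$. In what follows,
$$e\in E,\qquad m_i\in M_i,\qquad f,f_i\in C([0,1],F),\qquad n_i\in C([0,1],N_i).$$

Let $S$ consist of the tuples $(m_0,m_1;f,n_0,n_1)$ such that, for $i=0,1$,
$$n_i(i)=m_i\otimes1,\qquad \big(f(1-i),n_i(1-i)\big)=\theta_i(m_i\otimes1).$$
Let $P$ consist of the tuples $(e,m_0,m_1;f_0,f_1,n_0,n_1)$ such that, for $i=0,1$,
$$f_i(i)=(-1)^i\varphi_i(e),\qquad n_i(i)=m_i\otimes1,\qquad \big(f_i(1-i),n_i(1-i)\big)=\theta_i(m_i\otimes1).$$

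Let $F$ act on $S$ coordinatewise. On $P$, let $E$ act on the first coordinate by multiplication, and on $m_i,f_i,n_i$ through $\varphi_i$. Both modules have the form (3.2). So $S\in\mathcal C(F,A)$ and $P\in\mathcal C(E,A)$.

For $\xi=(m_0,m_1;f,n_0,n_1)\in S$, define
$$
\begin{aligned}
h\xi&=(m_0,0;\ t_0f,\ n_0,0),\\
x_0\xi&=(0,m_0,0;\ t_0^{1/2}f,\ 0,\ n_0,0),\\
x_1\xi&=(0,0,m_1;\ 0,\ t_1^{1/2}f,\ 0,n_1).
\end{aligned}
$$
These tuples satisfy the boundary conditions because $t_i(i)=0$ and $t_i(1-i)=1$. Computing inner products gives $x_i^*x_j=\delta_{ij}h_i$. So we have a presentation $\mathfrak p$.

Define $J\colon A\to P$ by
$$J(e,f)=(e,0,0;\ t_1^{1/2}f,\ -t_0^{1/2}f,\ 0,0).$$
This is an equivariant isometry of right modules whose range is orthogonal to $wS$. An arbitrary element $(e,m_0,m_1;f_0,f_1,n_0,n_1)$ of $P$ equals
$$J\big(e,\ t_1^{1/2}f_0-t_0^{1/2}f_1\big)+w\big(m_0,m_1;\ t_0^{1/2}f_0+t_1^{1/2}f_1,\ n_0,n_1\big).$$
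The two arguments lie in $A$ and in $S$, by the boundary conditions of $P$. Hence $J$ is a unitary onto $X(\mathfrak p)$.

It remains to check that $\Pi(a)J(1)=J(a)$. We may assume that $a=(e,f)$ with $f$ a polynomial. The only nonzero coordinate of $x_i^*J(1)$ is its $f$-coordinate, which is $(-1)^i(t_0t_1)^{1/2}$. So the only nonzero coordinate of $x_ig_i(h)x_i^*J(1)$ is its $f_i$-coordinate, which is
$$(-1)^it_{1-i}^{1/2}(f-f(i)).$$
The vector $e\cdot J(1)$ has first coordinate $e$ and $f_i$-coordinate $(-1)^it_{1-i}^{1/2}f(i)$. Adding these vectors as in (4.1) gives $J(a)$. ∎

The next result allows us to compute $X(\mathfrak p)_*$ without knowing $x_0$ and $x_1$.

**Proposition 4.2.** For every presentation $\mathfrak p$,
$$X(\mathfrak p)\oplus\varepsilon^*(\varphi_0^*S\oplus\varphi_1^*S)\ \approx\ \varepsilon^*P\oplus\pi^*S_h.$$

*Proof.* On $P\oplus S\oplus S$, consider the representations
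$$\Phi(e,f)=\Pi(e,f)\oplus f(0)\oplus f(1),\qquad \Psi(e,f)=e\oplus f(h)\oplus f(h).$$
For $n\ge1$, use functional calculus to define $c_i=\min(nh_i,1)$ and $d_i=(1-c_i^2)^{1/2}$. Put
$$U_n=\begin{pmatrix}q+\sum_i v_id_iv_i^*&v_0c_0&v_1c_1\\ c_0v_0^*&-d_0&0\\ c_1v_1^*&0&-d_1\end{pmatrix}.$$
Direct multiplication shows that $U_n$ is a selfadjoint unitary. Both $c_i$ and $1-d_i$ are continuous functions of $h_i$ that vanish at $0$. So $v_ic_i$ and $v_i(1-d_i)v_i^*$ lie in $C^*(x_i)$, and $U_n$ is an equivariant adjointable operator.

The matrix $U_n\Phi(e,f)-\Psi(e,f)U_n$ is diagonal, with entries
$$\sum_iv_id_i(f(h)-f(i))v_i^*,\qquad d_0(f(h)-f(0)),\qquad d_1(f(h)-f(1)).$$
Its norm is at most $\max_i\sup_{|t-i|\le1/n}\|f(t)-f(i)\|$, which tends to $0$. Furthermore,
$$U_n\begin{pmatrix}w\\0\\0\end{pmatrix}
=\begin{pmatrix}\sum_iv_id_ih_i^{1/2}\\ c_0h_0^{1/2}\\ c_1h_1^{1/2}\end{pmatrix}
\longrightarrow w':=\begin{pmatrix}0\\h_0^{1/2}\\h_1^{1/2}\end{pmatrix}$$
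in norm.

The range of the isometry $w'$ reduces $\Psi$. By Lemma 2.2(1), the restriction of $\Phi$ to the complement of $wS$ is approximately equivalent to the restriction of $\Psi$ to the complement of $w'S$.

The first restriction is the left side of the assertion. The second is the right side, because the complement of $w'S$ in $S\oplus S$ is the range of the intertwining isometry $(h_1^{1/2},-h_0^{1/2})^T$. ∎

## 5. The classification theorem

Call $A'$ a *retract* of $A$ if there are $W\in\mathcal C(A',A)$ and $W'\in\mathcal C(A,A')$ with $WW'\cong A'$. Equivariantly Morita equivalent algebras and invariant direct summands are retracts.

Let $\mathcal R_{\mathcal D}$ be the smallest class of $G$-algebras that contains the $K_1$-trivial blocks with $E,F\in\mathcal D$ and is closed under retracts and under sequential inductive limits with unital equivariant maps.

**Theorem 5.1.** *Let $G$ be a compact quantum group and $A\in\mathcal R_{\mathcal D}$. Then $A$ is separable and has $\mathcal D$-stable rank one. For every $B$ of $\mathcal D$-stable rank one, the map $X\mapsto X_*$ is a bijection*
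$$\mathcal C(A,B)/\!\approx\ \longrightarrow\ \mathrm{Hom}\big(\underline{\mathrm{Cu}}(A),\underline{\mathrm{Cu}}(B)\big).$$

We need one more lemma. For $g\in C[0,1]_+$, regard multiplication by $g$ as an endomorphism of $C([0,1],F)\in\mathcal C(F,C([0,1],F))$. Write $[g]$ for its class.

**Lemma 5.2.** Let $E,F\in\mathcal D$. A morphism defined on $\underline{\mathrm{Cu}}(E)$ is determined by its value at $[E]\in\mathrm{Cu}_E(E)$. A morphism defined on $\underline{\mathrm{Cu}}(C([0,1],F))$ is determined by its values at the classes $[g]$.

*Proof.* The algebra $E_H$ is finite-dimensional. So the class of any of its positive elements is $[M]=M\cdot[E]$ for some $M\in\mathcal C(D,E)$.

Next, $C([0,1],F)_H=C([0,1],F_H)$. Its Cuntz semigroup consists of tuples of lower semicontinuous rank functions. Each element is therefore a countable sum of classes $[gp]$ with $p\in F_H$ a projection. Finally, $[gp]=M\cdot[g]$ for $M=p(H\otimes F)$. ∎

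*Proof of Theorem 5.1.* In Steps 1 and 2, $A$ is a $K_1$-trivial block with $E,F\in\mathcal D$, and $\mathfrak p=(P,S,h,x_0,x_1)$ is the presentation of Proposition 4.1. We saw in Section 3 that $A$ has $\mathcal D$-stable rank one.

**Step 1: uniqueness for blocks.** Suppose that $Y',Y''\in\mathcal C(A,B)$ satisfy $Y'_*=Y''_*$. By (S1), $PY'\cong PY''$ and $SY'\cong SY''$. After these identifications, we can write
$$\mathfrak pY'=(P',S',h',x_0',x_1'),\qquad \mathfrak pY''=(P',S',h'',x_0'',x_1'').$$

The homomorphisms $C[0,1]\to\mathrm{End}(S')$ defined by $h'$ and $h''$ induce the same Cu-morphism. By (S3), there are unitaries $z_n\in\mathrm{End}(S')$ with $z_nh'z_n^*\to h''$.

Consider the rows
$$y_n=(x_0'z_n^*,\ x_1'z_n^*),\qquad y=(x_0'',x_1'')$$
in $\mathrm{Hom}(\varphi_0^*S'\oplus\varphi_1^*S',P')$. They satisfy $y_n^*y_n\to y^*y$. By (S4), there are unitaries $u_n\in\mathrm{End}(P')$ with $u_nx_i'z_n^*\to x_i''$ for $i=0,1$.

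Let $\Pi',w'$ and $\Pi'',w''$ be associated with the two presentations. Since $u_n$ commutes with $E$ and $z_n$ commutes with $F$, formula (4.1) gives
$$u_n\Pi'(a)(1-w'w'^*)u_n^*\to\Pi''(a)(1-w''w''^*).$$
This holds first for polynomial $a$, and then for all $a\in A$. By Lemma 2.2(1), Proposition 4.1 and (4.2),
$$Y'\cong X(\mathfrak pY')\approx X(\mathfrak pY'')\cong Y''.$$

**Step 2: existence for blocks.** Let $\rho$ be a morphism. By (S1), choose $P'\in\mathcal C(E,B)$ and $S'\in\mathcal C(F,B)$ with
$$[P']=\rho[P],\qquad [S']=\rho[S].$$
By (S3), choose a positive contraction $h'\in\mathrm{End}(S')$ with $[g(h')]=\rho[g(h)]$ for all $g\in C[0,1]_+$.

The row $x=(x_0,x_1)$ satisfies $x^*x=h_0\oplus h_1$. Hence
$$Z_0\cdot[h_0]+Z_1\cdot[h_1]\le[P]\quad\text{in }\mathrm{Cu}_E(A).$$
Applying $\rho$ gives $Z_0\cdot[h_0']+Z_1\cdot[h_1']\le[P']$. By (S1), there is a morphism
$$x'=(x_0',x_1')\colon\varphi_0^*S'\oplus\varphi_1^*S'\to P'$$
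with $x'^*x'=h_0'\oplus h_1'$. So $\mathfrak p'=(P',S',h',x_0',x_1')$ is a presentation over $B$. We claim that $X=X(\mathfrak p')$ induces $\rho$.

Put $T=\varphi_0^*S\oplus\varphi_1^*S$ and $T'=\varphi_0^*S'\oplus\varphi_1^*S'$. Then $[T']=\rho[T]$. Lemma 5.2 gives
$$P'_*=\rho P_*,\qquad T'_*=\rho T_*,\qquad (S'_{h'})_*=\rho(S_h)_*.$$
Apply Proposition 4.2, first to $\mathfrak p'$ and then to $\mathfrak p$:
$$X_*+\rho T_*\varepsilon_*=\rho\big(P_*\varepsilon_*+(S_h)_*\pi_*\big)=\rho+\rho T_*\varepsilon_*.$$

For $a\in(A_H)_+$, the class $\varepsilon_*[a]$ is compact, because $E_H$ is finite-dimensional. So $\rho T_*\varepsilon_*[a]$ is compact, and (S2) gives $X_*[a]=\rho[a]$. Taking suprema gives $X_*=\rho$.

**Step 3: retracts.** Suppose that the theorem holds for $A$, and that $WW'\cong A'$ as above.

Given a morphism $\rho$ on $\underline{\mathrm{Cu}}(A')$, lift $\rho W'_*$ to $Y$. Then $WY$ lifts $\rho$. If $X,Y\in\mathcal C(A',B)$ satisfy $X_*=Y_*$, then $W'X\approx W'Y$. By Lemma 2.2(2),
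$$X\cong WW'X\approx WW'Y\cong Y.$$

For $X\in\mathcal C(D,A')$, the homomorphism $\mathrm{End}(XW)\to\mathrm{End}(XWW')\cong\mathrm{End}(X)$ is surjective. So $A'$ has $\mathcal D$-stable rank one. It is separable because it embeds in $\mathcal L(W)$.

**Step 4: inductive limits.** Let $A=\varinjlim(A_n,\iota_n)$, where the theorem holds for each $A_n$. By Lemma 2.1(2), the images of the $(A_n)_H$ have dense union in $A_H$. Hence $A$ has $\mathcal D$-stable rank one, and a morphism on $\underline{\mathrm{Cu}}(A)$ is determined by its restrictions to the $\underline{\mathrm{Cu}}(A_n)$.

If $X_*=Y_*$, then $X$ and $Y$ are approximately equivalent over every $A_n$. A diagonal argument gives $X\approx Y$.

Given $\rho$, lift its restrictions to correspondences $X_n\in\mathcal C(A_n,B)$. By uniqueness, $\iota_n^*X_{n+1}\approx X_n$. We may therefore identify all the underlying equivariant modules with one module $X$. This gives homomorphisms $\phi_n\colon A_n\to\mathcal L(X)$.

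Choose finite sets $\Omega_n\subseteq A_n$ with $\iota_n(\Omega_n)\subseteq\Omega_{n+1}$, such that a dense subset of each $A_n$ is eventually mapped into them. Conjugating $\phi_2,\phi_3,\dots$ successively by invariant unitaries, we arrange that
$$\|\phi_{n+1}\iota_n(a)-\phi_n(a)\|<2^{-n}\qquad(a\in\Omega_n).$$
The $\phi_n$ then converge to a unital equivariant homomorphism $A\to\mathcal L(X)$. Its restriction to $A_n$ is approximately equivalent to $\phi_n$. Thus $X_*=\rho$. ∎

**Corollary 5.3.** Let $A\in\mathcal R_{\mathcal D}$, let $B$ have $\mathcal D$-stable rank one, and let $\rho\colon\underline{\mathrm{Cu}}(A)\to\underline{\mathrm{Cu}}(B)$ be a morphism.

1. If $\rho[1_A]\le[1_B]$, then $\rho$ is induced by an equivariant homomorphism, unique up to approximate unitary equivalence by unitaries in $B^G$. It is unital if $\rho[1_A]=[1_B]$.
2. If $B\in\mathcal R_{\mathcal D}$ and $\rho$ is an isomorphism with $\rho[1_A]=[1_B]$, then $\rho$ is induced by an equivariant isomorphism.
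3. If $B\in\mathcal R_{\mathcal D}$ and $\rho$ is an isomorphism, then $\rho$ is induced by an equivariant Morita equivalence.

*Proof.* (1) Lift $\rho$ to $X$. The class of $X$ in $\mathrm{Cu}_{\mathbb C}(B)$ is $\rho[1_A]$. By (S1), $X\cong pB$ as an equivariant module, for some projection $p\in B^G$. In the case of equality we can take $p=1$. The left action $A\to pBp$ is the required homomorphism.

If $\phi$ and $\psi$ both induce $\rho$, then $\phi(1)B\approx\psi(1)B$. The implementing partial isometries lie in $B^G$. They extend to unitaries because $B^G$ has stable rank one.

(2) Lift $\rho$ and $\rho^{-1}$ to unital equivariant homomorphisms. By (1), both composites are approximately inner by invariant unitaries. Elliott's intertwining argument [El] gives an isomorphism that is a pointwise limit of conjugates of the first lift by invariant unitaries. This isomorphism is equivariant and induces $\rho$.

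(3) Lift $\rho$ and $\rho^{-1}$ to $X$ and $Y$. Since $YX\approx B$, the module $X$ is full. It is therefore an equivariant equivalence between $B'=\mathcal L(X)$ and $B$, and so $B'\in\mathcal R_{\mathcal D}$. The left action $A\to B'$ induces a unit-preserving isomorphism of invariants. By (2), it can be replaced by an equivariant isomorphism inducing the same morphism. ∎

## 6. Proofs of Theorems A and B

From now on $G$ is a compact group. An action on an NCCW complex need not respect the given pullback description. We first show that a suitable description exists.

**Proposition 6.1.** Let $G$ act on a unital one-dimensional NCCW complex $A$. If $K_1(A)=0$, or if $G$ is finite, then $A$ is equivariantly isomorphic to a block.

*Proof.* **Step 1: an invariant ideal.** The centre of $A$ is $C(\Gamma)$ for a finite graph $\Gamma$, on which $G$ acts continuously. The fibres $A_x$, for $x\in\Gamma$, are finite-dimensional. Along each open edge they are isomorphic to a fixed matrix algebra.

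Let $U\subseteq\Gamma$ consist of the points having an open neighbourhood homeomorphic to $\mathbb R$ on which all fibres are isomorphic to one matrix algebra. Then $U$ is invariant, open and cofinite, and its finitely many components are open intervals or circles. Over each component, $A$ is homogeneous. It is thus given by a matrix algebra bundle [Fe], which is trivial because the base is a one-manifold.

A circle component gives a direct summand $C(\mathbb T,M_n)$ of $A$. So there are none if $K_1(A)=0$. If $G$ is finite, remove finitely many orbits from $U$ to eliminate them.

A compact group of increasing homeomorphisms of an open interval is trivial, since it fixes the maximum of each orbit. If the stabilizer of a component reverses its orientation, it therefore has a unique fixed point there. Remove these points as well.

Now each stabilizer acts trivially on its component. So $U\cong(0,1)\times\Sigma$ equivariantly, for a finite $G$-set $\Sigma$. The invariant ideal $I=C_0(U)A$ has finite-dimensional quotient $E$. Moreover $I\cong C_0((0,1),F)$, with action
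$$(g\cdot f)(t)=\gamma^t_g(f(t))$$
for a continuous family of actions $\gamma^t$ on a finite-dimensional algebra $F$.

**Step 2: making the action constant.** Give $F$ the inner product defined by the sum of the matrix traces. Then $\mathrm{Aut}(F)$ is a compact submanifold of the space of linear maps on $F$. Let $r$ be the nearest-point retraction onto $\mathrm{Aut}(F)$ for the Hilbert–Schmidt norm, defined on a tubular neighbourhood. It commutes with left and right multiplication by $\mathrm{Aut}(F)$.

For $t$ near $s$, the automorphism
$$r\Big(\int_G\gamma_g^t\gamma^s_{g^{-1}}\,dg\Big)$$
therefore conjugates $\gamma^s$ to $\gamma^t$. It depends continuously on $t$ and is the identity at $t=s$. Concatenating these families along a locally finite partition of $(0,1)$, we may assume that $\gamma^t$ is independent of $t$.

**Step 3: the endpoints.** Let $\mathcal H$ be the compact set of unital equivariant homomorphisms $E\to F$. If $\varphi,\varphi'\in\mathcal H$ are close, then
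$$\int_{\mathcal U(E)}\varphi'(u)\varphi(u)^*\,du$$
is an invertible element of $F^G$ intertwining them. Its unitary part conjugates $\varphi$ to $\varphi'$. So $\mathcal H$ is a finite union of $\mathcal U(F^G)$-orbits, each a compact submanifold of the space of linear maps $E\to F$.

Evaluation at $t\in(0,1)$ extends from $I$ to a unital equivariant homomorphism $\mathrm{ev}_t\colon A\to F$, continuously in $t$. Choose an equivariant linear section $\sigma\colon E\to A$, and put $\sigma_t=\mathrm{ev}_t\sigma$. Since $\sigma$ is a unital homomorphism modulo $I$, every limit point of $\sigma_t$ as $t\to0$ or $t\to1$ lies in $\mathcal H$.

Retracting onto $\mathcal H$, we see that near each endpoint $\sigma_t$ is asymptotic to a continuous path in a single orbit. These two paths lift to $\mathcal U(F^G)$, which is connected. So there are a continuous map $u\colon(0,1)\to\mathcal U(F^G)$ and $\varphi_0,\varphi_1\in\mathcal H$ with
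$$u_t\sigma_t(e)u_t^*\to\varphi_i(e)\quad\text{as }t\to i.$$

The map $a\mapsto(a+I,\ t\mapsto u_t\mathrm{ev}_t(a)u_t^*)$ is an equivariant homomorphism into the block defined by $\varphi_0,\varphi_1$. It is bijective on the ideals and on the quotients, hence is an isomorphism. ∎

**Proof of Theorem A.** Let $\mathcal D$ consist of all finite-dimensional $G$-algebras. By Proposition 6.1 and $(*)$, each $A_n$ is a $K_1$-trivial block. So $A\in\mathcal R_{\mathcal D}$, and Theorem 5.1 and Corollary 5.3 apply.

For the last assertion, consider any action on a finite direct sum of matrix algebras over finite trees. Ordinary $K_1$ vanishes, so Proposition 6.1 applies. It subdivides the forest $\Gamma$ so that no edge is reversed. The summands of $E$ and $F$ correspond to vertices and edges, and each attaching map from a vertex summand to an incident edge summand is an isomorphism.

The stabilizer of each tree fixes a vertex, since it preserves the centre of the tree and reverses no edge. We can thus choose roots equivariantly. Orient the edges so that the endpoint $0$ is the one farther from the root.

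Let $E_k$ be the sum of the vertex summands at distance $k$ from the roots. For $k\ge1$, let $F_k$ be the sum of the edge summands joining distances $k-1$ and $k$. For $k\geq1$, the map $\varphi_0$ sends $E_k$ isomorphically onto $F_k$, while $\varphi_1$ sends $E_k$ into $F_{k+1}$. So the restriction of $\partial_D$ to $\bigoplus_{k\ge1}K_0(D,E_k)$ is a finite triangular matrix with invertible diagonal. Hence $\partial_D$ is surjective, and $(*)$ follows from (3.1). ∎

**Proof of Theorem B.** Let $\mathcal D$ consist of the finite-dimensional algebras with trivial action. For $D\in\mathcal D$, choose minimal projections $p_1,\dots,p_k$, one in each summand. Then $X\mapsto(p_jX)_j$ is an equivalence $\mathcal C(D,B)\simeq\mathcal C(\mathbb C,B)^k$. Under this equivalence, $M\in\mathcal C(D',D)$ acts by the matrix of finite-dimensional representations $p_i'Mp_j$.

Consequently, $\mathcal D$-stable rank one means that $B\rtimes G$ has stable rank one. A morphism of $\underline{\mathrm{Cu}}$ is the same as a Cu-morphism of $\mathrm{Cu}^G$ that commutes with finite-dimensional representations. By taking suprema, this is equivalent to $\mathrm{Cu}(G)$-linearity. By Theorem 5.1 and Corollary 5.3, it remains to show that $A\in\mathcal R_{\mathcal D}$.

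A unital one-dimensional NCCW complex with $K_1=0$ and trivial action satisfies Lemma 3.1(c): take the modules provided for the trivial group, with trivial action. If $C\in\mathbf R$ has the trivial action, then its unitization $C\oplus\mathbb C$ is a unital limit of such complexes. So the retract $C$ belongs to $\mathcal R_{\mathcal D}$. An action implemented by a unitary representation is equivariantly Morita equivalent to the trivial action. Finally, $A$ is an inductive limit of such actions, with eventually unital inclusions. ∎

**Remark 6.2.**

(a) *Nonunital algebras.* Suppose the complexes and connecting maps in Theorem A are not assumed unital. Their unitizations still satisfy $(*)$. Two such limits $A$ and $B$ are conjugate if and only if there is a pointed isomorphism $\underline{\mathrm{Cu}}(\tilde A)\to\underline{\mathrm{Cu}}(\tilde B)$ compatible with the canonical characters $\chi_A,\chi_B$. Indeed, lift it to an equivariant isomorphism $\phi$. Uniqueness with codomain $\mathbb C$ gives $\chi_B\phi=\chi_A$, so $\phi(A)=B$.

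(b) *Cocycle conjugacy.* For finite $G$, the functor $X\mapsto\delta_eX$ identifies $\mathrm{Cu}_{C(G)}(B)$ with $\mathrm{Cu}(B)$. A cocycle conjugacy amounts to an equivariant Morita equivalence whose underlying Hilbert module is isomorphic to $B$. By Corollary 5.3(3) and (S1), two actions as in Theorem A are therefore cocycle conjugate if and only if some isomorphism of $\underline{\mathrm{Cu}}$ sends $[1_A]\in\mathrm{Cu}(A)$ to $[1_B]\in\mathrm{Cu}(B)$.

## 7. Proof of Theorem C

Let $G$ be finite. By Proposition 6.1, we may assume that $A$ is a block. Since $K_1(A)=K_1^G(C(G)\otimes A)$, the failure of $(*)$ means that $A$ is not $K_1$-trivial. By Lemma 3.1, $\partial_F$ is not surjective.

**Step 1: detecting $K_1$ in a dimension drop algebra.** The category $\mathcal C(D,D')$ is equivalent to the category of finite-dimensional modules over $(D\otimes D'^{\rm op})\rtimes G$. So $K_0(D,D')$ is free of finite rank, with the irreducible correspondences as a basis. By Frobenius reciprocity and passage to conjugate bimodules, the transpose of $\partial_F$ is the map
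$$K_0(F,F)\to K_0(E,F),\qquad[N]\mapsto[\varphi_0^*N]-[\varphi_1^*N].$$

Choose a prime $\ell$ such that $\partial_F$ is not surjective modulo $\ell$. Its transpose is then not injective modulo $\ell$. So there is $N\in\mathcal C(F,F)$ with
$$[N]\not\equiv0,\qquad[\varphi_0^*N]\equiv[\varphi_1^*N]\pmod\ell.$$
Put $L=(\varphi_0^*N)^{\oplus(\ell-1)}$. Then $\varphi_i^*N\oplus L\cong L_i^{\oplus\ell}$ for some $L_0,L_1\in\mathcal C(E,F)$.

Give the dimension drop algebra
$$I_\ell=\{f\in C([0,1],M_\ell):f(0),f(1)\in\mathbb C1\}$$
the trivial action. Then $F\otimes I_\ell$ is a block with vertex algebra $F\oplus F$ and edge algebra $M_\ell(F)$. By (3.1),
$$K_1(F,F\otimes I_\ell)=K_0(F,F)/\ell K_0(F,F).$$

Let $M_{1,\ell}$ be the module of row vectors. As in (3.2), glue $L_0\oplus L_1$ to $(N\oplus L)\otimes M_{1,\ell}$, using the isomorphisms
$$L_i\otimes M_\ell\cong(\varphi_i^*N\oplus L)\otimes M_{1,\ell}.$$
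Let $(e,f)\in A$ act as $e$ on $L_0\oplus L_1$, and as $f(t)\oplus e$ on the fibre at $t$. This defines $X\in\mathcal C(A,F\otimes I_\ell)$.

Choose $H\in\mathcal C(F,\mathbb C)$ and a projection $p\in F_H$ with $p(H\otimes F)\cong F$. On $H\otimes X$, the unitary $(1,\exp(2\pi\mathrm itp))$ acts as $\exp(2\pi\mathrm it)$ on the edge summand $p(H\otimes N)\otimes M_{1,\ell}\cong N\otimes M_{1,\ell}$. It acts as the identity elsewhere. Its class is $[N]$ modulo $\ell$. Thus $X_*$ is nonzero on $K_1(F,A)$.

**Step 2: two maps that $\mathrm{Cu}$ cannot distinguish.** Following Goodearl [Go], form $C=\varinjlim M_{k_n}(I_\ell)$, with $k_1=1$ and connecting maps
$$f\mapsto\mathrm{diag}\big(f,\ r_n(f)\otimes1_{I_\ell}\big).$$
Here $r_n$ is a unital finite-dimensional representation containing the evaluations at all points $j/2^n$. By adding endpoint representations, we arrange that $n$ divides $k_{n+1}$.

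The algebra $C$ has stable rank one. It is simple, because the evaluation points become dense. It has a unique tracial state $\tau$, because at stage $m$ an element from stage $n$ is a scalar matrix outside a corner of relative size $k_n/k_m$. The scalar matrices generate a unital copy of the universal UHF algebra $\mathcal Q$ in $C$. The canonical embedding $\kappa_0\colon I_\ell\to C$ is an isomorphism on $K_1$.

Write $\tau\kappa_0(f)=\int\mathrm{tr}(f(t))\,d\mu(t)$. The measure $\mu$ has full support. Choose a positive contraction in $\mathcal Q$ with distribution $\mu$; for example, apply the continuous quantile function of $\mu$ to an element with Lebesgue distribution. This gives a unital embedding
$$\kappa_1\colon I_\ell\subseteq C([0,1],M_\ell)\to M_\ell\otimes\mathcal Q\cong\mathcal Q\subseteq C$$
with $\tau\kappa_1=\tau\kappa_0$ and $K_1(\kappa_1)=0$.

We claim that $\mathrm{Cu}(\kappa_0)=\mathrm{Cu}(\kappa_1)$. The algebra $C$ has finite nuclear dimension, so it is $\mathcal Z$-stable [Wi]. By [BPT], a positive element of a matrix algebra over $C$ whose spectrum accumulates at $0$ is therefore determined up to Cuntz equivalence by $d_\tau$.

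Let $a\in M_n(I_\ell)_+$. If the spectrum of $a$ accumulates at $0$, it follows that $\kappa_0(a)\sim\kappa_1(a)$. Otherwise $[a]$ is the class of a projection. It is then a multiple of $[1]$, since $K_0(I_\ell)=\mathbb Z[1]$ and $I_\ell$ has cancellation. This proves the claim.

**Step 3: conclusion.** Give $C$ the trivial action, and put
$$X_i=X\otimes_{\mathrm{id}\otimes\kappa_i}(F\otimes C)\in\mathcal C(A,F\otimes C).$$
We have $(F\otimes C)_H=F_H\otimes C$ and $(F\otimes I_\ell)_H=F_H\otimes I_\ell$, with $F_H$ finite-dimensional. Hence $F\otimes C$ has $G$-stable rank one, and $X_0$ and $X_1$ agree on $\underline{\mathrm{Cu}}$. On $K_1(F,A)$, however, $X_0$ induces a nonzero map and $X_1$ induces zero. By Lemma 2.2(2), $X_0\not\approx X_1$.

By (S1), we may identify the underlying equivariant modules of $X_0$ and $X_1$. The two left actions are then unital equivariant homomorphisms into $B=\mathcal L(X_0)$. Since $B_H=\mathrm{End}(H\otimes X_0)$, the algebra $B$ has $G$-stable rank one, and $\mathrm{Cu}(B_H)$ embeds in $\mathrm{Cu}_D(F\otimes C)$. So the two homomorphisms agree on $\underline{\mathrm{Cu}}$, but they are not approximately unitarily equivalent by invariant unitaries. ∎
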